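\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{{\mathbb{Z}}}
\def\C{{\mathbb{C}}}
\def\Mod{{\rm Mod}}
\def\GL{{\rm GL}}

\begin{document}

\title[A short proof of the Franks--Handel--Korkmaz theorem]
{Low-dimensional representations of mapping class groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Franks and Handel, and independently Korkmaz, proved that a complex
representation of the mapping class group of a surface of genus $g$ has abelian
image if its dimension is at most $2g-1$. We prove this theorem by one short
induction on the dimension, using the relations among the Dehn twists about a
chain of $2g+1$ curves. The proof needs no Jordan forms and no separate
treatment of genus two, and it works over every field.
\end{abstract}

\maketitle

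\setcounter{secnumdepth}{1}

\section{Introduction}

Throughout, $S$ is a compact connected oriented surface whose genus is
$g\geq 1$, and which has $q\geq 0$ boundary components and $p\geq 0$ interior
marked points. Its mapping class group $\Mod(S)$ consists of the
orientation--preserving diffeomorphisms of $S$ that fix every boundary point and
every marked point, taken up to isotopy through such diffeomorphisms.

The homology of the closed surface of genus $g$ provides a representation of
$\Mod(S)$ of dimension $2g$ with nonabelian image. After earlier work of
Funar~\cite{funar}, Franks and Handel~\cite{fh} and Korkmaz~\cite{k} showed that
there is no such complex representation of smaller dimension. Later
classifications in higher dimensions, such as~\cite{k2,kszz,kw}, take this
result as an input.

Our purpose is to give a simpler proof of it. The case $K=\C$ of the following
statement is Theorem~1 of~\cite{k}.

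\begin{Theorem}\label{thm:1}
Let $K$ be a field and let $\phi:\Mod(S)\to\GL(n,K)$ be a homomorphism, where
$g\geq 1$ and $n\leq 2g-1$. Then the image of $\phi$ is abelian. More precisely,
it is
\begin{enumerate}
\item trivial for $g\geq 3$,
\item a quotient of $\Z_{10}$ for $g=2$,
\item a quotient of $\Z_{12}$ for $g=1$, $q=0$, and a quotient of $\Z^q$ for
$g=1$, $q\geq 1$.
\end{enumerate}
\end{Theorem}

We deduce it from a statement of linear algebra. Call a sequence
$L_1,\ldots,L_m$ of elements of a group a \emph{chain} of length $m$ if
\[
L_iL_{i+1}L_i=L_{i+1}L_iL_{i+1}\quad (1\leq i<m),\qquad
L_iL_j=L_jL_i\quad (|i-j|\geq 2).
\]

\begin{Theorem}\label{thm:2}
Let $g\geq 1$ and let $V$ be a vector space of dimension $n\leq 2g-1$ over a
field $K$. If $L_1,\ldots,L_{2g+1}$ is a chain in $\GL(V)$, then
$L_1=L_2=\cdots=L_{2g+1}$.
\end{Theorem}

The proofs of Theorem~\ref{thm:1} in~\cite{fh} and~\cite{k} are organized by the
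Jordan form of the image of a Dehn twist. Korkmaz examines three forms for
$(g,n)=(2,2)$, six for $(g,n)=(2,3)$ and four more in the inductive step, and he
uses the theorem that the commutator subgroup of $\Mod(S)$ is perfect. Franks
and Handel run a double induction with eight cases. A recent proof by
Morris~\cite[Section~4.2]{morris} also begins with a case analysis in genus two.
Here there is a single induction, which starts from the trivial case $n\leq 1$,
and its step is the same for every $g$ and every nonscalar $L_1$. No earlier
result on representations is used.

Over $\C$, Theorem~\ref{thm:2} is not new as a statement. It follows from
Formanek's classification of the irreducible representations of the braid group
$B_m$ of dimension less than $m$~\cite[Theorem~23]{formanek}, together with the
theorem of Gorin and Lin~\cite{gl} that the commutator subgroup of $B_m$ is
perfect for $m\geq 5$. The three steps of our direct proof also have precedents.
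The plan of finding a common eigenvector for a smaller braid group, and then
counting dimensions along the chain, comes from Formanek~\cite{formanek} and
Sysoeva~\cite{sysoeva}. Intersections of eigenspaces of twists are used
in~\cite{fh,k,k2}. Step~3 combines an observation on block triangular matrices
from~\cite{fh,k} with a standard device for proving the theorem of Gorin and
Lin. The passage from Theorem~\ref{thm:2} to Theorem~\ref{thm:1} is the argument
of~\cite[Proposition~2.6(2)]{fh}. The simplification comes from two choices. In
Step~1 we take the smaller of the kernel and the image of $L_1-\lambda I$, which
is always small enough for the induction. In Step~2 we apply the pigeonhole
principle to $2g$ nested subspaces, which gives an invariant subspace at once.

\section{Algebraic preliminaries}

Suppose that all members of a chain in $\GL(V)$ preserve a subspace $F$ of the
finite-dimensional space $V$. They then induce chains in $\GL(F)$ and in
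$\GL(V/F)$. We need two more properties of chains.

\begin{lemma}\label{lem:chain}
Let $L_1,\ldots,L_m$ be a chain in $\GL(V)$. Then all $L_i$ are equal in each of
the following situations:
\begin{enumerate}
\item one of the $L_i$ is a scalar operator;
\item $L_1$ commutes with $L_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $L_i$ are conjugate, as $L_{i+1}=(L_iL_{i+1})L_i(L_iL_{i+1})^{-1}$.

(2) If $L_i$ commutes with $L_{i+1}$, the same formula gives $L_{i+1}=L_i$, and
so $L_{i+1}$ commutes with $L_{i+2}$. Apply this for $i=1,2,\ldots$ in turn.
\end{proof}

\section{Mapping class groups and Dehn twists}

We collect here the standard facts about $\Mod(S)$ that we quote. The proof of
Theorem~\ref{thm:2} uses none of them. Write $t_a$ for the right Dehn twist
about a simple closed curve $a$. Two simple closed curves \emph{meet once} if
they are transverse and have exactly one common point.

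\begin{lemma}[{\cite[Section~1.3 and Chapter~3]{fm}}]\label{lem:twists}
Let $a$ and $b$ be simple closed curves on $S$.
\begin{enumerate}
\item We have $t_at_b=t_bt_a$ when $a$ and $b$ are disjoint, and
$t_at_bt_a=t_bt_at_b$ when they meet once.
\item If $a,b$ meet once and $x,y$ meet once, then some $f\in\Mod(S)$ satisfies
$ft_af^{-1}=t_x$ and $ft_bf^{-1}=t_y$.
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[Corollary~4.16 and Figure~4.10]{fm}}]\label{thm:gen}
For $g\geq 2$ there is a finite set of simple closed curves on $S$, any two of
which are disjoint or meet once, whose Dehn twists generate $\Mod(S)$.
\end{theorem}

The last fact serves only to name the abelian groups in Theorem~\ref{thm:1}.

\begin{theorem}[{\cite[Theorem~5.1]{k02}}]\label{thm:H1}
The abelianization of $\Mod(S)$ is $0$ for $g\geq 3$ and $\Z_{10}$ for $g=2$.
For $g=1$ it is $\Z_{12}$ when $q=0$ and $\Z^q$ when $q\geq 1$.
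\end{theorem}

\section{Homomorphisms $\Mod(S)\to\GL(n,K)$}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Extending scalars, we may assume that $K$ is algebraically closed. We argue by
induction on $n$, for all $g$ simultaneously. If $L_1$ is scalar, as it is when
$n\leq 1$, then Lemma~\ref{lem:chain}(1) applies. So suppose that $L_1$ is not
scalar. Then $n\geq 2$, and hence $g\geq 2$.

\medskip\noindent
\emph{Step 1: a common eigenvector of $L_3,\ldots,L_{2g+1}$.}
Let $\lambda$ be an eigenvalue of $L_1$. The kernel and the image of
$L_1-\lambda I$ are both nonzero, and their dimensions add up to $n\leq 2g-1$.
One of them, say $W$, therefore satisfies
\[
0<\dim W<n \qquad\mbox{and}\qquad \dim W\leq g-1\leq 2(g-1)-1.
\]
The operators $L_3,\ldots,L_{2g+1}$ commute with $L_1$, so they preserve $W$.
They form a chain of length $2(g-1)+1$, so by induction they have the same
restriction to $W$. Choosing an eigenvector of this restriction, we get
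$v\neq 0$ and $\mu\in K$ with $L_iv=\mu v$ for all $i\geq 3$.

\medskip\noindent
\emph{Step 2: a nonzero subspace on which every $L_i$ equals $\mu I$.}
For $2\leq j\leq 2g+1$ put
\[
F_j=\{x\in V : L_ix=\mu x \mbox{ for all $i$ with } j<i\leq 2g+1\}.
\]
The subspace $F_j$ is preserved by every $L_i$ with $i\neq j$. Indeed, for $i>j$
the operator $L_i$ is scalar on $F_j$, and for $i<j$ it commutes with all the
operators that define $F_j$. Since $v\in F_2$, we have
\[
0\neq F_2\subseteq F_3\subseteq\cdots\subseteq F_{2g+1}=V.
\]
This sequence has $2g$ terms and $\dim V\leq 2g-1$, so $F_{k-1}=F_k$ for some
$3\leq k\leq 2g+1$. Call this subspace $F$. Each index $i$ differs from $k-1$ or
from $k$, so every $L_i$ preserves $F$. Moreover, $L_k$ restricts to $\mu I$ on
$F=F_{k-1}$. By Lemma~\ref{lem:chain}(1), applied in $\GL(F)$, so does every
$L_i$.

\medskip\noindent
\emph{Step 3: $L_1$ commutes with $L_2$.}
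By induction, all $L_i$ induce the same operator on $V/F$. Thus
$X=L_1L_4^{-1}$ and $Y=L_2L_4^{-1}$ induce the identity on both $F$ and $V/F$;
here $L_4$ exists because $g\geq 2$. In other words, $X-I$ and $Y-I$ map $V$
into $F$ and vanish on $F$. Hence
\[
(X-I)(Y-I)=0=(Y-I)(X-I),
\]
and so $XY=YX$. Since $L_4$ commutes with $L_1$ and $L_2$, this says that
$L_1L_2=L_2L_1$. Lemma~\ref{lem:chain}(2) now finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Theorem~\ref{thm:H1}, we only have to show that the image of $\phi$ is
abelian. For $g=1$ this holds because $n\leq 1$. Let $g\geq 2$.

Take simple closed curves $c_1,\ldots,c_{2g+1}$ on $S$ such that consecutive
curves meet once and all other pairs are disjoint. (Use the standard such family
on the closed surface of genus $g$, and place the marked points and the boundary
components away from it.) By Lemma~\ref{lem:twists}(1), the operators
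$L_i=\phi(t_{c_i})$ form a chain, so $\phi(t_{c_1})=\phi(t_{c_2})$ by
Theorem~\ref{thm:2}. Lemma~\ref{lem:twists}(2) then gives $\phi(t_x)=\phi(t_y)$
whenever $x$ and $y$ meet once. Twists about disjoint curves commute already in
$\Mod(S)$. Therefore the images of the generators in Theorem~\ref{thm:gen}
commute pairwise, and the image of $\phi$ is abelian.
\end{proof}

\end{document}
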